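\documentclass[10pt]{amsart}
\usepackage[top=1.3in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
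\newcommand{\Ok}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pdiv}{\mathscr{G}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Ux}{\widehat{U}_x}

\begin{document}
\title{Density of CM lifts beyond the $\mu$-ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an arbitrary mod $p$ point of a Shimura variety of Hodge type with hyperspecial level, where $p$ is any prime. We show that the $p$-power Hecke orbit of every lift of $x$ is dense in the formal neighbourhood of $x$. More precisely, the orbit contains flat lifts of all the Frobenius neighbourhoods of $x$, and these equidistribute towards the Gauss point. It follows that the CM lifts of $x$ are dense as soon as there is one of them. Shankar and Zhou proved their density for $\mu$-ordinary $x$. For $p>2$ we also determine the Newton strata on which CM lifts are dense at every point.
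\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The deformations of an ordinary abelian variety over $\Fpbar$ form a formal torus, and those with complex multiplication are its torsion points. This theorem of Serre and Tate shows that CM lifts are dense in the deformation space, for a precise reason: the $p^n$-torsion of the torus is a flat subscheme which consists of CM points and reduces to the $n$-th Frobenius neighbourhood of the origin.

For Shimura varieties of Hodge type and $p>2$, Shankar and Zhou \cite[Theorem 1.1]{SZ} proved that a $\mu$-ordinary point has a canonical CM lift, that its formal neighbourhood is a shifted subcascade, and that the CM lifts are dense there. A general point has no cascade, and it may have no CM lift at all \cite{Oo}. In this paper we show that the absence of a CM lift is the only obstruction to density, and that the flat subschemes just described have analogues at every point.

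We fix the following notation. Let $(G,X)$ be a Shimura datum of Hodge type with reflex field $E$, let $p$ be any prime at which $G$ has a reductive model, and let $v\mid p$ be a place of $E$. Put $\mathrm{K}_p=G(\Z_p)$ and take $\mathrm{K}^p\subset G(\A_f^p)$ sufficiently small. Let $\sS=\sS_{\mathrm{K}_p\mathrm{K}^p}(G,X)$ be the integral canonical model over $\Ok_{E_v}$ (\cite{Ki1}, and \cite{KM} for $p=2$). It is smooth, say of relative dimension $d$, and carries an abelian scheme $\cA$. Write $\Ok_L=W(\Fpbar)$ and $L=\Ok_L[1/p]$, and normalize valuations by $\val(p)=1$.

For $x\in\sS(\Fpbar)$ let $\Ux\cong\Spf\Ok_L[[t_1,\dots,t_d]]$ be the formal neighbourhood of $x$. A \emph{lift} of $x$ is a point of $\Ux(\Ok_K)$ for a finite extension $K/L$ in $\overline L$. It is a \emph{CM lift} if its generic fibre is a special point. A set of lifts is \emph{dense} if no nonzero function on $\Ux$ vanishes on it. The \emph{$p$-Hecke orbit} of a lift is the set of its Hecke translates under $G(\Q_p)$.

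\begin{thm}\label{main}
Let $x\in\sS(\Fpbar)$ be any point and let $y$ be any lift of $x$. Let $q=p^r$ be such that $x$ is defined over $\F_q$ and $G$ splits over $\Q_q=W(\F_q)[1/p]$.
\begin{enumerate}
\item There are a lift $y_1$ of $x$ in the $p$-Hecke orbit of $y$ and an isogeny $\cA_{y_1}\to\cA_y$ which reduces to the $q$-Frobenius endomorphism of $\cA_x$.
\item For every $n\geq1$ there are a finite extension $K/L$ and a closed subscheme $Y_n\subset\Ux\otimes\Ok_K$, finite and flat over $\Ok_K$, whose special fibre is
\[\Spec\Fpbar[[t_1,\dots,t_d]]/(t_1^{q^n},\dots,t_d^{q^n})\]
and whose generic fibre consists of $q^{nd}$ distinct points of the $p$-Hecke orbit of $y$.
\item The $Y_n$ can be chosen so that the following holds, with a constant $c$ independent of $n$. Let $K'/L$ be finite, and let $f\in\Ok_{K'}[[t_1,\dots,t_d]]$ have nonzero reduction, vanishing to order $m$ at $x$. Then for every $\varepsilon>0$ the proportion of points of $Y_n$ at which $\val f\geq\varepsilon$ is at most
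\[m\Big\lceil\frac{cn+1}{\varepsilon}\Big\rceil q^{-n}.\]
In particular, the lifts of $x$ in the $p$-Hecke orbit of $y$ are dense in $\Ux$, and the supremum of $|f|$ over them is the Gauss norm of $f$.
\item The CM lifts of $x$ are dense in $\Ux$ if and only if $x$ has a CM lift.
\end{enumerate}
\end{thm}

Applied to the canonical lift of a $\mu$-ordinary point, this recovers the density theorem of \cite{SZ}. Part (4) extends to Shimura varieties of abelian type (Corollary \ref{abelian}), and it can fail when the level is not hyperspecial (Remark \ref{level}).

We can also say exactly on which Newton strata the conclusion of \cite[Theorem 1.1(3)]{SZ} holds. Let $X_\upsilon(b)$ be the affine Deligne--Lusztig variety attached to $x$; see \S\ref{setup}. Its dimension depends only on the Newton stratum of $x$.

\begin{thm}\label{strata}
Assume $p>2$ and let $x\in\sS(\Fpbar)$.
\begin{enumerate}
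\item The CM lifts are dense at some point of the isogeny class of $x$.
\item The CM lifts are dense at every point of the isogeny class of $x$ if and only if $\dim X_\upsilon(b)=0$.
\end{enumerate}
Hence the CM lifts are dense at every point of the Newton stratum of $x$ if and only if $\dim X_\upsilon(b)=0$.
\end{thm}

Besides the $\mu$-ordinary stratum, this condition holds for the almost ordinary stratum of a Siegel variety. It also holds for all non-basic strata in the fully Hodge--Newton decomposable cases \cite{GHN}, such as $\mathrm{GSpin}(n,2)$ and $\mathrm{GU}(n,1)$. When $\dim X_\upsilon(b)>0$ we do not determine which individual points have a CM lift.

\subsection{Past results and related work}
The theorem of \cite{SZ} extends work of Moonen \cite{Mo} in the PEL case. Canonical lifts of $\mu$-ordinary points have since been constructed by Kisin--Zhou \cite{KZ} at certain parahoric levels, and by Bakker--Shankar--Tsimerman \cite{BST} for exceptional Shimura varieties. Madapusi--Youcis \cite{MY} treat general integral canonical models and describe $\Ux$ as a tower of $p$-divisible formal groups. All these results assume that $x$ is $\mu$-ordinary. The Serre--Tate coordinates of D'Addezio--van Hoften \cite{DvH} exist in every Newton stratum, but describe central leaves in characteristic $p$.

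Concerning the existence of CM lifts, Kisin \cite{Ki2} showed that every isogeny class contains a point which has one. Kisin--Lam--Shankar--Srinivasan \cite{KLSS} showed that only finitely many $p$-divisible groups in an isogeny class have one. Both results enter Theorem \ref{strata}. See also \cite{Oo,CCO}, and \cite{IIK} for K3 surfaces of finite height. At a basic point one can move a CM lift using the large group of self-isogenies of $x$. At a non-basic point this group is often a torus, which then fixes every CM lift.

For the modular curve, convergence of Hecke orbits to the Gauss point is due to Herrero--Menares--Rivera-Letelier \cite{HMR}. Isogenies lifting Frobenius are the subject of the theory of canonical subgroups, developed in the $\mu$-ordinary setting by Hernandez \cite{He} and for general groups by Nath \cite{Na}. There one prescribes the source of the isogeny and bounds its Hasse invariant. In Theorem \ref{main}(1) we prescribe the target, and no bound is needed. The use of Hecke operators to contract Hodge--Tate periods comes from Scholze's anticanonical tower \cite{Sc}.

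\subsection{Outline of the proof}
There are three steps.
\begin{enumerate}
\item For a suitable basis of the Tate module of $\cA_y$, the Hodge--Tate period lies in the integral big cell of the flag variety. We show that a certain Hecke translate of $y$ then maps to $y$ by a lift of Frobenius. The main input is Fargues' bound on the cokernel of the Hodge--Tate map. Iterating, we get Hecke translates $y_1,y_2,\dots$ of $y$ which all lift $x$.
\item The $y_N$ have a limit $y_\infty$ over an ultrapower of $\Cp$. The reduction of $y_\infty$ is a $\mu$-ordinary generization of $x$. Near it, a branch of the Hecke correspondence is the graph of a lift $\Phi$ of Frobenius.
\item The fibre $\Phi^{-n}(y_\infty)$ is a flat lift of a Frobenius neighbourhood. It is a limit of sets of Hecke translates of $y_N$, and one of these sets gives $Y_n$.
\end{enumerate}

\subsection{Organization of the paper}
Section 2 contains the group theory we need. In \S3 we lift Frobenius isogenies of $p$-divisible groups. In \S4 we pass to Shimura varieties, prove Theorem \ref{main}(1) and construct $\Phi$. Parts (2) and (3) are proved in \S5, and the statements on CM lifts in \S6.

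\section{Transversal subspaces}

In this section we show that every point of a flag variety can be moved into the integral big cell by an element of $G(\Z_p)$, and we prove two lemmas on lattices.

\subsection{}\label{group}
Let $\Lambda$ be a finite free $\Z_p$-module and $G\subset\GL(\Lambda)$ a closed connected reductive subgroup over $\Z_p$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $q=p^r$ be such that $T$ splits over $\Z_q=W(\F_q)$, and write $\sigma$ for the Frobenius of Witt vectors. Let $\mu\in X_*(T)$ be a dominant cocharacter whose weights on $\Lambda$ are $0$ and $1$. Write $\Lambda\otimes\Z_q=\Lambda^0\oplus\Lambda^1$ for its weight decomposition, and let $g$ be the rank of $\Lambda^0$. The cocharacter
\[\nu=\mu+\sigma(\mu)+\dots+\sigma^{r-1}(\mu)\]
is dominant and defined over $\Z_p$. Let $\Lambda=\bigoplus_{a=0}^r\Lambda_a$ be its weight decomposition.

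Let $P=MU$ be the parabolic subgroup whose roots $\beta$ satisfy $\langle\beta,\nu\rangle\geq0$, where $M$ is the centralizer of $\nu$. Let $U^\circ$ be the unipotent subgroup over $\Z_q$ whose roots satisfy $\langle\beta,\mu\rangle<0$. It preserves $\Lambda^0$. Each $\sigma^i(\mu)$ is dominant, so
\begin{equation}\label{roots}
\langle\beta,\nu\rangle\geq\langle\beta,\mu\rangle\geq0\qquad\text{for every positive root }\beta .
\end{equation}
Thus every root of $P$ pairs non-negatively with $\mu$, and $P$ preserves $\Lambda^1$.

Throughout, $C$ denotes an algebraically closed extension of $\Q_q$, complete for a real valuation extending the $p$-adic one. We write $\Ok_C$ for its valuation ring and $k$ for its residue field. Put $z_0=\Lambda^1\otimes_{\Z_q}C$.

\begin{definition}
A subspace $z\subset\Lambda\otimes C$ is \emph{transversal} if $z\in U^\circ(\Ok_C)z_0$.
\end{definition}

\begin{prop}\label{steinberg}
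For every $z\in G(C)z_0$ there is $\kappa\in G(\Z_p)$ such that $\kappa^{-1}z$ is transversal.
\end{prop}
\begin{proof}
Since $G/B$ is proper and $B$ fixes $z_0$, we have $z=hz_0$ with $h\in G(\Ok_C)$. Let $\bar h\in G(k)$ be the reduction of $h$, and let $B^-$ be the opposite Borel subgroup. The big cell $B^-B$ is open in $G$, and its $\Ok_C$-points carry $z_0$ to transversal subspaces. As $G$ is smooth, it suffices to find $\bar\kappa\in G(\F_p)$ with $\bar\kappa^{-1}\bar h\in B^-B$. For this we may assume that $G$ is semisimple and simply connected.

Let $\rho$ be the half sum of the positive roots, and let $W$ be the irreducible representation of $G_k$ of highest weight $\rho$. Let $w\in W$ be a highest weight vector, and let $\ell$ be the linear form with $\ell(w)=1$ which kills the other weight spaces. Since $\rho$ is regular, the Bruhat decomposition shows that $\ell(\gamma w)\neq0$ if and only if $\gamma\in B^-B$. The weight $\rho$ is $p$-restricted, so by Steinberg's theorem \cite[Theorem 13.3]{St} the representation $W$ remains irreducible under $G(\F_p)$. The vectors $\bar\kappa^{-1}\bar hw$ therefore span $W$, and $\ell$ is nonzero on one of them.
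\end{proof}

\begin{lemma}\label{contract}
Let $z$ be transversal.
\begin{enumerate}
\item For dominant $\lambda\in X_*(T)$ the subspace $\lambda(p)^{-1}z$ is transversal. The lattice $\lambda(p)(\Lambda\otimes\Ok_C)$ is the direct sum of $\lambda(p)\Lambda^0\otimes_{\Z_q}\Ok_C$ and its intersection with $z$.
\item We have $\nu(p)^{-N}z=u_Nz_0$ with $u_N\in U^\circ(\Ok_C)$ and $u_N\equiv1\bmod p^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z=uz_0$, then $\lambda(p)^{-1}z=u'z_0$ with $u'=\lambda(p)^{-1}u\lambda(p)$. This conjugation multiplies the coordinate of a root $\beta$ by $p^{-\langle\beta,\lambda\rangle}$. The roots of $U^\circ$ are negative, so $u'\in U^\circ(\Ok_C)$, and (2) follows from \eqref{roots}. For the direct sum, apply $\lambda(p)u'$ to $(\Lambda^0\oplus\Lambda^1)\otimes\Ok_C$.
\end{proof}

\begin{lemma}\label{lattice}
Let $u\in U(\Q_p)$ and $\Lambda'=u\nu(p)^{-1}\Lambda$. Suppose that $\Lambda'\supset\Lambda$ and that $\Lambda'/\Lambda\cong\nu(p)^{-1}\Lambda/\Lambda$ as abelian groups. Then $\Lambda'=\nu(p)^{-1}\Lambda$.
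\end{lemma}
\begin{proof}
Filter $\Lambda[1/p]$ by the subspaces $\bigoplus_{a'\geq a}\Lambda_{a'}[1/p]$. Since $u$ acts trivially on the graded pieces, those of $\Lambda'$ are $p^{-a}\Lambda_a$. The graded pieces of $\Lambda'\cap p^{-j}\Lambda$ are then contained in $p^{-\min(a,j)}\Lambda_a$. Counting the $p^j$-torsion of $\Lambda'/\Lambda$ shows that these inclusions are equalities.

We prove $p^{-a}\Lambda_a\subset\Lambda'$ by descending induction on $a$. Given $w\in p^{-a}\Lambda_a$, the case $j=a$ provides $w'\in\Lambda'$ with $w'-w\in\bigoplus_{a'>a}p^{-a}\Lambda_{a'}$. This module lies in $\Lambda'$ by induction, so $w\in\Lambda'$. Thus $\Lambda'\supset\nu(p)^{-1}\Lambda$, and $\Lambda$ has the same index in both.
\end{proof}

\section{Applications to $p$-divisible groups}

In this section we show that a $p$-divisible group with transversal Hodge--Tate filtration is the target of an explicit isogeny lifting Frobenius. Nothing is assumed about its Newton polygon.

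\subsection{}
Let $H$ be a finite flat commutative group scheme over $\Ok_C$, with Cartier dual $H^\vee$. A point of $H$ is a homomorphism $H^\vee\to\mathbb{G}_m$. Pulling back the invariant differential of $\mathbb{G}_m$ defines a functorial map $H(\Ok_C)\to\omega_{H^\vee}$. For a $p$-divisible group $\pdiv$ over $\Ok_C$ one obtains in the limit the Hodge--Tate map
\[\alpha_\pdiv:T_p\pdiv\otimes\Ok_C\to\omega_{\pdiv^\vee}.\]
It is surjective after inverting $p$. By \cite[Theorem B]{SW1}, the functor $\pdiv\mapsto(T_p\pdiv,\ker\alpha_\pdiv[1/p])$ is an equivalence with the category of pairs consisting of a finite free $\Z_p$-module and a subspace of its base change to $C$.

\begin{lemma}\label{HT}
The cokernel of $\alpha_\pdiv$ is killed by an element of valuation less than $1$.
\end{lemma}
\begin{proof}
For $p>2$ the cokernel is killed by $p^{1/(p-1)}$, by \cite[Th\'eor\`eme II.1.1]{Fa}. The following argument also covers $p=2$.

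Let $\Ok^\flat$ be the tilt of $\Ok_C$, with fraction field $C^\flat$ and maximal ideal $\fm^\flat$. Let $\xi$ generate the kernel of $W(\Ok^\flat)\to\Ok_C$, and put $\varpi=\xi\bmod p$, so that $\Ok^\flat/\varpi=\Ok_C/p$. Covariant Dieudonn\'e theory (\cite[Theorems 14.4.1 and 17.5.2]{SW2}, \cite{ALB}) attaches to $\pdiv$ a finite free $W(\Ok^\flat)$-module $\fM$ with an injective $\sigma^{-1}$-linear endomorphism $\psi$, the inverse of its Frobenius. We have $\xi\fM\subset\psi\fM$, and there are natural identifications
\[T_p\pdiv=\fM^{\psi=1},\qquad\omega_{\pdiv^\vee}=\psi\fM/\xi\fM.\]
A basis of $T_p\pdiv$ is a basis of $\fM\otimes C^\flat$. By naturality for maps $\Q_p/\Z_p\to\pdiv$, the map $\alpha_\pdiv$ is the evident one up to a unit. Put $\overline\fM=\fM/p$.

Suppose the lemma fails. Then some surjection $\omega_{\pdiv^\vee}\to\Ok_C/p$ kills the image of $\alpha_\pdiv$. It lifts to a surjective linear form $\ell:\psi\overline\fM\to\Ok^\flat$ which sends both $\varpi\overline\fM$ and $T_p\pdiv$ into $\varpi\Ok^\flat$. Let $(e_j)$ be the basis dual to a basis of $T_p\pdiv$. Let $\phi$ be the operator on linear forms which raises the coordinates in this basis to the $p$-th power, so that $(\phi\ell')(m)=\ell'(\psi m)^p$. If $\fN$ is the dual lattice of $\psi\overline\fM$, then $\phi(\fN)$ is the dual lattice of $\overline\fM$. Hence $\varpi\fN\subset\phi(\fN)$, and
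\[\ell\in\fN\setminus\fm^\flat\fN,\qquad \ell\in\phi(\fN),\qquad\ell\in\textstyle\sum_j\varpi\Ok^\flat e_j.\]

The semilinear operator $\theta(\ell')=\phi^{-1}(\varpi\ell')$ preserves $\fN$. It fixes the vectors $\tau e_j$, where $\tau^{p-1}=\varpi$. These vectors lie in $\fN$: the set of $s\in C^\flat$ with $s\tau e_j\in\fN$ is a nonzero principal fractional ideal stable under $p$-th roots, so it contains $1$. On their $k$-span in $\fN/\fm^\flat\fN$ the operator $\theta$ is surjective, hence injective. Since $\tau$ divides $\varpi$, this span contains the nonzero class of $\ell$. But $\theta(\ell)=\varpi^{1/p}\phi^{-1}(\ell)\in\fm^\flat\fN$, a contradiction.
\end{proof}

\subsection{}
We return to the notation of \S\ref{group}. Let $\pdiv$ be a $p$-divisible group over $\Ok_C$ with an identification $T_p\pdiv=\Lambda$, and put $z=\ker\alpha_\pdiv[1/p]\subset\Lambda\otimes C$. We write $F_q$ for the relative $q$-Frobenius isogeny of a $p$-divisible group or abelian scheme in characteristic $p$.

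\begin{thm}\label{froblift}
Assume that $z$ is transversal. Let $\pdiv'\to\pdiv$ be the isogeny with $T_p\pdiv'=\nu(p)\Lambda$. Then the kernel of $\pdiv'_k\to\pdiv_k$ is $\ker F_q$.
\end{thm}
\begin{proof}
For a finite flat or $p$-divisible group $H$ over $\Ok_C$, let $D(H)$ be the classical contravariant Dieudonn\'e module of $H_k^\vee$. The functor $D$ is covariant and exact, and $\omega_{H^\vee}\otimes k=D(H)/FD(H)$ by \cite[Ch.~III]{Fo}. Put $D=D(\pdiv)$. The Frobenius isogeny $\pdiv_k^{(1/q)}\to\pdiv_k$ induces a map with image $V^rD$. So we must show that $D(\pdiv')=V^rD$. We will divide the isogeny into $r$ steps after tensoring with $\Z_q$.

\emph{Step 1: a family of lattices.} For $\lambda\in X_*(T)$ let $\sX_\lambda$ be the $p$-divisible group with $\Z_q$-action which is quasi-isogenous to $\sX_0=\pdiv\otimes_{\Z_p}\Z_q$ and has Tate module $\lambda(p)(\Lambda\otimes\Z_q)$. A module over $\Z_q\otimes W(k)$ or $\Z_q\otimes\Ok_C$ splits into components indexed by $i\in\Z/r$, with $\Z_q$ acting on the $i$-th through $\sigma^i$. We identify $D(\sX_0)_i$ with $D$ by $m\otimes s\mapsto\sigma^i(s)m$. The operator $F$ raises the index by one and $V$ lowers it, and they become the operators $F$ and $V$ of $D$.

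Put $D_\lambda=D(\sX_\lambda)_0\subset D[1/p]$. The automorphism $1\otimes\sigma$ of $\sX_0$ induces $\sX_\lambda\cong\sX_{\sigma(\lambda)}$, which gives
\[D(\sX_\lambda)_i=D_{\sigma^i(\lambda)}.\]
We claim that
\begin{equation}\label{step}
D_{\sigma^{-1}(\lambda+\mu)}=VD_\lambda\qquad\text{for all dominant }\lambda.
\end{equation}
Starting from $\lambda=0$ and applying this $r$ times gives $D_\nu=V^rD$. Since $\sX_\nu=\pdiv'\otimes\Z_q$, we have $D_\nu=D(\pdiv')$. So the claim implies the theorem.

\emph{Step 2: a finite subgroup.} Fix a dominant $\lambda$ and put $\sX=\sX_\lambda$, $\sX'=\sX_{\lambda+\mu}$ and $T^j=\lambda(p)\Lambda^j$. Then $T_p\sX=T^0\oplus T^1$ and $T_p\sX'=T^0\oplus pT^1$. Let $H\subset\sX[p]$ be the quotient of $\sX'[p]$ by the kernel of $\sX'\to\sX$. We have
\[H(\Ok_C)=T^0/pT^0,\qquad D(H)=D(\sX')/pD(\sX).\]
Each component of $\omega_{\sX^\vee}$ and of $\omega_{\sX'^\vee}$ is free of rank $g$, because these ranks are invariant under $\Z_q$-linear isogenies. Hence $FD(\sX)_{i-1}$ has colength $g$ in $D(\sX)_i$, and likewise for $\sX'$. It follows that the colength of $D(\sX')_i$ in $D(\sX)_i$ is independent of $i$. As $H$ has order $p^{rg}$, we get $\dim_kD(H)_i=g$ for all $i$.

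\emph{Step 3: the cotangent space.} Consider the $0$-th component of the Hodge--Tate map,
\[\alpha_0:T_p\sX\otimes_{\Z_q}\Ok_C\to\omega_{\sX^\vee,0}.\]
After inverting $p$ it is $\alpha_\pdiv[1/p]$, with kernel $z$. By Lemma \ref{contract}(1), its image is generated by $\alpha_0(T^0)$. By Lemma \ref{HT}, all $g$ elementary divisors of this image have valuation less than $1$. Thus $\alpha_0(T^0)$ spans a submodule of $\omega_{\sX^\vee,0}/p$ which cannot be generated by fewer than $g$ elements. By functoriality, this submodule lies in the image of
\[\omega_{H^\vee,0}\to\omega_{\sX[p]^\vee,0}=\omega_{\sX^\vee,0}/p.\]
Over a valuation ring, a finitely generated subquotient of a module with $n$ generators can be generated by $n$ elements. Therefore $\omega_{H^\vee,0}\otimes k=D(H)_0/FD(H)_{-1}$ has dimension at least $g$.

By Step 2 this forces $FD(H)_{-1}=0$. In other words $FD(\sX')_{-1}\subset pD(\sX)_0$, that is, $D(\sX')_{-1}\subset VD(\sX)_0$. Both lattices contain $pD(\sX)_{-1}$ with colength $g$, so they are equal. This is \eqref{step}.
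\end{proof}

\begin{remark}
For $G=\GL(\Lambda)$ and $r=1$, Proposition \ref{steinberg} and Theorem \ref{froblift} say that every $p$-divisible group over $\Ok_C$ has a finite flat subgroup which reduces to the kernel of Verschiebung.
\end{remark}

\subsection{}
In the limiting case $z=z_0$ we also have a uniqueness statement for isogenies with source $\pdiv$.

\begin{prop}\label{unique}
Assume that $z=z_0$.
\begin{enumerate}
\item The slopes of $\pdiv_k$ are the weights of $\nu/r$ on $\Lambda$.
\item Among the lattices $\Lambda'\in G(\Z_p)\nu(p)^{-1}\Lambda$ there is exactly one for which the closure of $\Lambda'/\Lambda$ in $\pdiv$ has special fibre $\ker F_q$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $P(\Q_p)$ preserves $z_0$, and so do the projections onto the $\Lambda_a$. By \cite[Theorem B]{SW1}, $P(\Q_p)$ acts on $\pdiv$ by quasi-isogenies, and $\pdiv=\prod_a\pdiv_a$ with $T_p\pdiv_a=\Lambda_a$. The isogeny of Theorem \ref{froblift} is identified with the endomorphism $\nu(p)$ of $\pdiv$. Its reduction thus has kernel $\ker F_q$. So $F_q$ and $p^a$ have the same kernel on $\pdiv_{a,k}$, which is therefore isoclinic of slope $a/r$. This proves (1), and shows that $\nu(p)^{-1}\Lambda$ has the property in (2). There are no nonzero maps between different slopes, so $U(\Q_p)$ acts trivially on $\pdiv_k$.

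Let $\Lambda'$ have the property in (2). By the Iwasawa decomposition, $\Lambda'=um\Lambda$ with $u\in U(\Q_p)$ and $m\in M(\Q_p)$. The closure of $\Lambda'/\Lambda$ is the kernel of the endomorphism $(um)^{-1}$. Hence $m^{-1}$ and $\nu(p)$ have the same kernel on $\pdiv_k$, and $\nu(p)m$ acts on $\pdiv_k$ by an automorphism.

By the Cartan decomposition, $\nu(p)m\in M(\Z_p)\lambda(p)M(\Z_p)$ for some $\lambda\in X_*(T)$ defined over $\Z_p$. Then $\lambda(p)$ also acts on $\pdiv_k$ by an automorphism. But $\pdiv$ decomposes according to the weights of $\lambda$, and $\lambda(p)$ acts on the part of weight $j$ by $p^j$. So $\lambda=0$ and $\Lambda'=u\nu(p)^{-1}\Lambda$. Now apply Lemma \ref{lattice}.
\end{proof}

\section{Hecke correspondences}

In this section we apply the results of \S3 to the Shimura variety. We prove the first part of Theorem \ref{main}, and we identify a branch of a Hecke correspondence with a lift of Frobenius.

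\subsection{}\label{setup}
We recall some facts from \cite[\S2]{Ki1}, \cite[\S1.3]{Ki2} and \cite{KM}. The Hodge embedding is chosen to induce a closed embedding $G_{\Z_p}\subset\GL(\Lambda)$, with image the stabilizer of tensors $s_\iota\in\Lambda^\otimes$. The scheme $\sS$ is the normalization of the closure of its generic fibre in a Siegel moduli scheme $\sS'$. The latter classifies weakly polarized abelian schemes up to prime-to-$p$ isogeny, with prime-to-$p$ level structure.

We use the notation of \S\ref{group}, taking for $\mu$ the dominant conjugate of $\mu_h$ determined by $v$. Thus $\Lambda$ stands for homology, and $\mu$ has weight $1$ on the Lie algebra of the abelian variety. (The inverse class is called $\mu$ in \cite{SZ}.) We have $E_v\subset\Q_q$, and from now on we regard $\sS$ as a scheme over $\Z_q$. Let $\Fr$ be the $q$-Frobenius of $\sS_{\F_q}$. For a point $w$ of $\sS$ put $\pdiv_w=\cA_w[p^\infty]$.

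Let $x\in\sS(\Fpbar)$. The Tate module of a lift of $x$ carries \'etale tensors $s_{\iota,p}$. The crystalline comparison isomorphism turns them into Frobenius-invariant tensors $s_{\iota,0,x}$ on the contravariant Dieudonn\'e module $\D(\pdiv_x)$. We use two properties.
\begin{enumerate}
\item[(a)] The $s_{\iota,0,x}$ are independent of the lift. There is an isomorphism $\Lambda^\vee\otimes\Ok_L\cong\D(\pdiv_x)$ taking $s_\iota$ to $s_{\iota,0,x}$. Under it the Frobenius becomes $b\sigma$, with $b\in G(\Ok_L)\upsilon(p)G(\Ok_L)$ and $\upsilon=\sigma(\mu)^{-1}$.
\item[(b)] Two points of $\sS(\Fpbar)$ with the same image in $\sS'$ and the same crystalline tensors are equal.
\end{enumerate}
Property (b) is \cite[Corollary 1.3.11]{Ki2}. It holds because the branch of the closure which corresponds to $x$ is the space of $G$-adapted deformations of $(\pdiv_x,s_{\iota,0,x})$. For $p=2$ this description is proved in \cite{KM}.

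The affine Deligne--Lusztig variety of $x$ is
\[X_\upsilon(b)=\{h\in G(L)/G(\Ok_L):h^{-1}b\sigma(h)\in G(\Ok_L)\upsilon(p)G(\Ok_L)\}.\]
It is closed in the Witt vector affine Grassmannian, and we view $h$ as the Dieudonn\'e lattice $h\D(\pdiv_x)$. Its dimension is zero if and only if, for every $j$, only finitely many of these lattices lie between $p^j\D(\pdiv_x)$ and $p^{-j}\D(\pdiv_x)$. The point $x$ is $\mu$-ordinary if the inverse of the Newton cocharacter of $b$ is conjugate to $\nu/r$. In that case $\dim X_\upsilon(b)=0$, by the dimension formula of \cite{Ha} and \cite[Theorem 3.1]{Zh}.

\subsection{}
Let $w\in\sS(\Ok_C)$. A \emph{frame} of $w$ is an isomorphism $\eta:\Lambda\to T_p\pdiv_w$ taking $s_\iota$ to $s_{\iota,p}$. The frames form a $\mathrm{K}_p$-torsor, and $(w,\eta)$ is a $C$-point of the Shimura variety with infinite level at $p$.

For $\gamma\in G(\Q_p)$, the Hecke translate $(w',\eta')=(w,\eta)\gamma$ comes with a $p$-power quasi-isogeny $\cA_{w'}\to\cA_w$. It identifies $T_p\pdiv_{w'}$ with $\eta(\gamma\Lambda)$ and $\eta'$ with $\eta\gamma$. It respects the level structures away from $p$, and the polarizations up to a scalar. The point $w'$ is again integral, since good reduction is invariant under isogeny and $\sS$ is finite over $\sS'$. The points $w'$ obtained in this way form the $p$-Hecke orbit of $w$. If $w$ is defined over a finite extension of $L$, then so is $w'$. We view such points as $\Ok_{\Cp}$-points, where $\Cp$ is the completion of $\overline L$.

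The Hodge--Tate period $z(w,\eta)=\eta^{-1}(\ker\alpha_{\pdiv_w}[1/p])$ lies in $G(C)z_0$ by \cite[Theorem 2.1.3]{CS}. It satisfies $z((w,\eta)\gamma)=\gamma^{-1}z(w,\eta)$.

\begin{prop}\label{global}
Let $y$ be a lift of $x\in\sS(\Fpbar)$, and let $\eta$ be a frame with $z(y,\eta)$ transversal. Put $(y_1,\eta_1)=(y,\eta)\nu(p)$ and let $x_1$ be the reduction of $y_1$. Then $\Fr(x_1)=x$, and the isogeny $\cA_{y_1}\to\cA_y$ reduces to $F_q:\cA_{x_1}\to\cA_{\Fr(x_1)}$.
\end{prop}
\begin{proof}
By Theorem \ref{froblift}, the reduction $f$ of this isogeny is $j\circ F_q$ for an isomorphism $j:\cA_{\Fr(x_1)}\to\cA_x$. Both $f$ and $F_q$ respect the level structures, and both multiply the weak polarizations by $q$. Hence $j$ identifies the images of $\Fr(x_1)$ and $x$ in $\sS'$.

The isogeny $f$ respects crystalline tensors, because its lift respects \'etale tensors. Conjugating $y_1$ by an automorphism of $\overline L$ which extends $\sigma^r$ shows that $s_{\iota,0,\Fr(x_1)}$ is the pullback of $s_{\iota,0,x_1}$ by $\sigma^r$. These tensors are Frobenius-invariant, so $F_q$ respects them too. Therefore $j$ does, and we conclude by (b).
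\end{proof}

Such a frame exists by Proposition \ref{steinberg}. If $x$ is defined over $\F_q$, then $x_1=x$. This proves Theorem \ref{main}(1).

\subsection{}
Let $\gamma\in G(\Q_p)$ satisfy $\gamma\Lambda\supset\Lambda$. Let $\mathscr{H}$ be the projective $\sS$-scheme of finite locally free subgroups of $\cA$ of order $[\gamma\Lambda:\Lambda]$. The Shimura variety of level $\mathrm{K}_p\cap\gamma\mathrm{K}_p\gamma^{-1}$ at $p$ maps to the generic fibre of $\mathscr{H}\times_{\Z_q}\sS$, by sending $(w,\eta)$ to the triple
\[\big(w,\ \eta(\gamma\Lambda/\Lambda),\ w'\big),\qquad (w',\eta')=(w,\eta)\gamma.\]
This map is finite, unramified and injective on geometric points, so it is a closed immersion. Let $\sT_\gamma$ be the closure of its image, and let $\pi_1,\pi_2:\sT_\gamma\to\sS$ be the projections to $w$ and $w'$. The scheme $\sT_\gamma$ is flat over $\Z_q$, and both projections are finite \'etale on generic fibres. The map $\pi_1$ is proper by the valuative criterion, again because good reduction is invariant under isogeny.

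\begin{lemma}\label{finite}
If $x\in\sS(\Fpbar)$ has $\dim X_\upsilon(b)=0$, then $\pi_1^{-1}(x)$ is finite.
\end{lemma}
\begin{proof}
By flatness, an $\Fpbar$-point $(x,H,x')$ of $\sT_\gamma$ lifts to $\Ok_K$ for some finite $K/L$. So $H$ is the kernel of an isogeny $\cA_x\to\cA_{x'}$ which respects crystalline tensors, level structures, and polarizations up to a scalar. By (a), the image of $\D(\pdiv_{x'})$ is a point of $X_\upsilon(b)$. It has a fixed colength in $\D(\pdiv_x)$, so there are finitely many possibilities for $H$. Finally, $H$ determines the image of $x'$ in $\sS'$.
\end{proof}

\begin{lemma}\label{degree}
Let $\zeta\in\sT_\gamma(k)$ be isolated in its fibre under $\pi_1$. There is an integer $\delta\geq1$ such that every $w\in\sS(\Ok_C)$ reducing to $\pi_1(\zeta)$ has exactly $\delta$ preimages in $\sT_\gamma(\Ok_C)$ reducing to $\zeta$. If $\delta=1$, then $\pi_1$ is \'etale at $\zeta$.
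\end{lemma}
\begin{proof}
Let $R$ and $R'$ be the strict henselizations of $\sS$ at $\pi_1(\zeta)$ and of $\sT_\gamma$ at $\zeta$. Then $R'$ is finite over $R$ and $p$-torsion free. The algebra $R'[1/p]$ is finite \'etale over the domain $R[1/p]$, of some degree $\delta\geq1$. The point $w$ gives a map $R\to\Ok_C$, and the preimages in question are the $R$-algebra maps $R'\to\Ok_C$. By integrality these are the same as the $R$-algebra maps $R'\to C$, of which there are $\delta$. If $\delta=1$, then $R'=R$ because $R$ is normal.
\end{proof}

\subsection{}
Put $\sT=\sT_{\nu(p)^{-1}}$. Proposition \ref{global}, applied to a lift of $\Fr(x)$, shows that
\[e(x)=(x,\ker F_q,\Fr(x))\]
lies in $\sT$ for every $x\in\sS(\Fpbar)$. Since $\sS_{\F_q}$ is reduced, we obtain a section $e:\sS_{\F_q}\to\sT_{\F_q}$ of $\pi_1$.

Let $\sS^\circ\subset\sS_{\F_q}$ be the open set of points $x$ such that $\pi_1$ is \'etale at $e(x)$. Let $\mathfrak{S}^\circ$ be the corresponding open part of the $p$-adic completion of $\sS$. By \'etaleness, $e$ lifts uniquely to a section $\tilde e$ of $\pi_1$ over $\mathfrak{S}^\circ$, which is an open immersion into the completion of $\sT$. Put
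\[\Phi=\pi_2\circ\tilde e:\mathfrak{S}^\circ\to\mathfrak{S}^\circ.\]
This map lifts $\Fr$ and is \'etale on rigid generic fibres. For $w\in\mathfrak{S}^\circ(\Ok_C)$, the points $w$ and $\Phi(w)$ lie in the same $p$-Hecke orbit. Frobenius lifts of this kind over the $\mu$-ordinary locus are known; see \cite{Mo,Na}. What we need is the following criterion for a point to lie in the domain of $\Phi$.

\begin{prop}\label{domain}
If $w\in\sS(\Ok_C)$ has a frame $\eta$ with $z(w,\eta)=z_0$, then $w\in\mathfrak{S}^\circ(\Ok_C)$.
\end{prop}
\begin{proof}
Let $Z\subset\sS_{\F_q}$ be the locally closed set on which the slopes of $\cA$ are the weights of $\nu/r$ on $\Lambda$. It contains the reduction $\bar w$ of $w$, by Proposition \ref{unique}(1).

Every $x\in Z(\Fpbar)$ is $\mu$-ordinary. Indeed, let $\nu'$ be the dominant conjugate of the inverse Newton cocharacter of $b$. Its weights on $\Lambda$ are the slopes of $\cA_x$. By Mazur's inequality \cite{RR}, $\nu'$ lies in the convex hull of the Weyl orbit of $\nu/r$. The sum of the squares of the weights on $\Lambda$ is a positive definite Weyl-invariant quadratic form, and it takes the same value on $\nu'$ and $\nu/r$. By strict convexity, $\nu'=\nu/r$.

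By Lemma \ref{finite}, the fibres of $\pi_1$ over the closed points of $Z$ are finite. As $\pi_1$ is proper, the points with infinite fibre form a closed set, so this set does not meet $Z$. Thus Lemma \ref{degree} applies to $\zeta=e(\bar w)$. Proposition \ref{unique}(2) gives $\delta\leq1$, and hence $\pi_1$ is \'etale at $\zeta$.
\end{proof}

\section{Limits of Hecke translates}

In this section we prove parts (2) and (3) of Theorem \ref{main}. Let $x$, $y$ and $q$ be as there. The statements do not depend on the choice of coordinates. We may therefore assume that $t_1,\dots,t_d$ are \'etale coordinates, vanishing at $x$, on an affine neighbourhood $\Spec A_0\subset\sS$ of $x$.

\subsection{}
Choose a frame $\eta$ with $z(y,\eta)$ transversal, and put $(y_N,\eta_N)=(y,\eta)\nu(p)^N$. By Lemma \ref{contract} and Proposition \ref{global}, every $y_N$ is a lift of $x$, and
\begin{equation}\label{periods}
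z(y_N,\eta_N)=u_Nz_0,\qquad u_N\equiv1\bmod p^N.
\end{equation}

Fix a non-principal ultrafilter on the positive integers. ``Almost all $N$'' will mean all $N$ in some member of it. Let $C$ be the ring of bounded sequences in $\Cp$, modulo those tending to $0$ along the ultrafilter. This is a complete algebraically closed field, in which the valuation of a sequence is the limit of the valuations of its terms along the ultrafilter.

A sequence of $\Ok_{\Cp}$-points of a separated $\Z_q$-scheme of finite type has a \emph{limit}, which is an $\Ok_C$-point. Indeed, almost all terms factor through a single affine open, and a function on this open gives a sequence of values. The limit is independent of the affine open and is compatible with morphisms. Let $y_\infty$ be the limit of the $y_N$. It factors through $\Spec A_0$. It need not reduce to $x$, since a sequence of non-units can define a unit of $\Ok_C$.

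\begin{lemma}\label{limit}
There is a frame $\eta_\infty$ of $y_\infty$ with the following properties.
\begin{enumerate}
\item For each $\gamma\in G(\Q_p)$, the point of $\sS$ underlying $(y_\infty,\eta_\infty)\gamma$ is the limit of those underlying $(y_N,\eta_N)\gamma$.
\item $z(y_\infty,\eta_\infty)=z_0$. In particular $y_\infty\in\mathfrak{S}^\circ(\Ok_C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sS_j$ be the normalization of $\sS$ in the Shimura variety with full level $p^j$. It is finite over $\sS$, so each $(y_N,\eta_N)$ defines an $\Ok_{\Cp}$-point of it. The limits of these points are compatible as $j$ varies, and they define $\eta_\infty$. For large $j$, the element $\gamma$ gives a morphism from the generic fibre of $\sS_j$ to that of $\sS$. Taking limits in the closure of its graph proves (1).

By normality, the universal frame modulo $p^j$ extends to a homomorphism $\Lambda\to\cA[p^j](\sS_j)$. This gives a map $\Lambda\otimes\Ok_{\sS_j}\to\omega_{\cA^\vee}/p^j$, which specializes at every framed point to the Hodge--Tate map modulo $p^j$. By \eqref{periods} it kills $\Lambda^1$ at $(y_N,\eta_N)$ for $N\geq j$, and hence also at the limit. As $j$ is arbitrary, $z_0\subset z(y_\infty,\eta_\infty)$. The two spaces have the same dimension, so they are equal. The last assertion is Proposition \ref{domain}.
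\end{proof}

\subsection{}
The next proposition contains Theorem \ref{main}(2). Write $t=(t_1,\dots,t_d)$.

\begin{prop}\label{packets}
There is an integer $c$ with the following property. For every $n\geq1$ there are a finite extension $K/L$ and a set $\Sigma_n\subset\Ux(\Ok_K)$ of $q^{nd}$ points in the $p$-Hecke orbit of $y$, such that the image $R_n$ of the evaluation map $\Ok_K[[t]]\to\Ok_K^{\Sigma_n}$ satisfies
\[R_n\otimes_{\Ok_K}\Fpbar=\Fpbar[[t]]/(t_1^{q^n},\dots,t_d^{q^n}),\qquad R_n\supset p^{cn}\Ok_K^{\Sigma_n}.\]
\end{prop}
\begin{proof}
\emph{Step 1: the fibre over $y_\infty$.} Choose an affine open $\Spf A\subset\mathfrak{S}^\circ$ which lies over $\Spec A_0$ and contains the reduction of $y_\infty$. Since $\Phi$ is the identity on topological spaces, it induces $\Phi^*:A\to A$, lifting the $q$-th power map. Let $t^I$ run over the monomials with all exponents less than $q^n$. They form a basis of $A$ over itself via $(\Phi^*)^n$, because this is true modulo $p$. So they form an $\Ok_C$-basis of
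\[A_n=A\otimes_{(\Phi^*)^n,A,y_\infty}\Ok_C.\]
As $(\Phi^*)^n(t_i)\equiv t_i^{q^n}\bmod p$, we have in $A_n$ relations
\begin{equation}\label{relations}
t_i^{q^n}-t_i(y_\infty)=\sum_Ic_{i,I}t^I,\qquad c_{i,I}\in p\Ok_C.
\end{equation}

The map $\Phi^*$ is finite \'etale after inverting $p$. Hence $\Phi^{-n}(y_\infty)$ consists of $q^{nd}$ distinct points $w_j$, and $A_n\subset\prod_j\Ok_C$. The discriminant of $\Phi^*$ divides some power $p^{c_0}$ in $A$. So for every $\Ok_C$-point $w$ of $\Spf A$, the cokernel of $A\otimes_{\Phi^*,A,w}\Ok_C\to\Ok_C^{\Phi^{-1}(w)}$ is killed by $p^{c_0}$. Since $A_{n+1}=A\otimes_{\Phi^*,A}A_n$, induction gives $A_n\supset p^{c_0n}\prod_j\Ok_C$. Equivalently, the matrix $\Xi=(t^I(w_j))_{j,I}$ is invertible over $C$, and the entries of $\Xi^{-1}$ have valuation at least $-c_0n$.

\emph{Step 2: approximation by lifts of $x$.} Each $w_j$ underlies $(y_\infty,\eta_\infty)\gamma_j$ for some $\gamma_j\in G(\Q_p)$. Let $w_{j,N}$ be the point underlying $(y_N,\eta_N)\gamma_j$. It lies in the $p$-Hecke orbit of $y$, and the limit of the $w_{j,N}$ is $w_j$ by Lemma \ref{limit}.

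We claim that $w_{j,N}$ lifts $x$ for almost all $N$. Choose an affine open $\Spec A'\subset\sS$ through which almost all $w_{j,N}$ factor. The condition $\Fr^n(x_1)=x_2$ defines a closed subscheme of the special fibre of $\Spec(A'\otimes A_0)$. Choose finitely many generators of its ideal in $A'\otimes A_0$. Since $\Phi^n(w_j)=y_\infty$, their values at $(w_j,y_\infty)$ have valuation at least $1$. So their values at $(w_{j,N},y_N)$ have positive valuation for almost all $N$. For such $N$, the map $\Fr^n$ sends the reduction of $w_{j,N}$ to $x$. As $x$ is defined over $\F_q$, this reduction is $x$.

\emph{Step 3: the equations.} The matrices $\Xi_N=(t^I(w_{j,N}))_{j,I}$ have limit $\Xi$. For almost all $N$, therefore, $\Xi_N$ is invertible and $p^{c_0n+1}\Xi_N^{-1}$ is integral. In particular the $w_{j,N}$ are distinct, and there are unique $c_{i,I,N}\in\overline L$ such that the polynomials
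\[Q_i=t_i^{q^n}-t_i(y_N)-\sum_Ic_{i,I,N}t^I\qquad(1\leq i\leq d)\]
vanish at all $w_{j,N}$. The $c_{i,I,N}$ are bounded, and by \eqref{relations} their limit is $c_{i,I}$. So they have positive valuation for almost all $N$.

Fix an $N$ with all the above properties. Put $\Sigma_n=\{w_{j,N}\}_j$, and choose $K$ over which these points and $y_N$ are defined. Since $y_N$ lifts $x$, the reduction of $Q_i$ is $t_i^{q^n}$. Hence $\Ok_K[[t]]/(Q_1,\dots,Q_d)$ has the required special fibre, and is generated over $\Ok_K$ by the $t^I$. It maps onto $R_n$, where the $t^I$ are linearly independent, so it equals $R_n$. The bound on $\Xi_N^{-1}$ gives the second assertion with $c=c_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Take $Y_n=\Spec R_n$. This gives (2). For (3), the conclusions of Proposition \ref{packets} are preserved when $K$ is enlarged, so we may assume $K'\subset K$.

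Let $\Sigma'\subset\Sigma_n$ be the set on which $\val f\geq\varepsilon$, and let $R'$ be the image of $R_n$ in $\Ok_K^{\Sigma'}$. It is free of rank $|\Sigma'|$ and contains $p^{cn}\Ok_K^{\Sigma'}$. Put $s=\lceil(cn+1)/\varepsilon\rceil$. Then $f^s$ maps into $p^{cn+1}\Ok_K^{\Sigma'}\subset pR'$. Writing $\bar f$ for the reduction of $f$, we obtain
\[|\Sigma'|\leq\dim_{\Fpbar}\Fpbar[[t]]/(t_1^{q^n},\dots,t_d^{q^n},\bar f^{\,s}).\]
Order monomials by degree and then lexicographically, and let $t_1^{a_1}\cdots t_d^{a_d}$ be the least monomial of $\bar f^{\,s}$. Then $\sum a_i=ms$. The quotient above is spanned by those $t^I$ which this monomial does not divide. There are at most $\sum_ia_iq^{n(d-1)}=msq^{n(d-1)}$ of them. Dividing by $q^{nd}$ gives the stated bound.

The bound tends to $0$ as $n\to\infty$. So for every $\varepsilon>0$, some lift of $x$ in the orbit of $y$ has $\val f<\varepsilon$. Every nonzero function on $\Ux$ is a constant multiple of one with nonzero reduction, and the last assertions of (3) follow.
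\end{proof}

\section{Applications to CM lifts}

In this section we complete the proof of Theorem \ref{main} and prove Theorem \ref{strata}.

\subsection{}
Hecke translates of special points are special. If $x$ has a CM lift $y$, then Theorem \ref{main}(3) applied to $y$ shows that the CM lifts of $x$ are dense. The converse is trivial. This proves Theorem \ref{main}(4).

\begin{cor}\label{abelian}
Let $\sS_2$ be the integral canonical model of a Shimura variety of abelian type, with hyperspecial level at $p$ and sufficiently small level away from $p$. For every $x_2\in\sS_2(\Fpbar)$, the set of CM lifts of $x_2$ is either empty or dense in $\widehat U_{x_2}$.
\end{cor}
\begin{proof}
By the construction of $\sS_2$ in \cite[\S3.4]{Ki1} and \cite{KM}, each connected component of $\sS_2\otimes\Ok_L$ has a finite \'etale cover by a connected component of some $\sS\otimes\Ok_L$ of Hodge type. The two data have the same adjoint datum, and on complex points the cover has the form $\Gamma\backslash X^+\to\Gamma_2\backslash X^+$. A point upstairs is therefore special if and only if its image is. The cover induces isomorphisms of formal neighbourhoods, so the claim follows from Theorem \ref{main}(4).
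\end{proof}

\subsection{}
Assume now that $p>2$. Whether a point has a CM lift is unchanged by prime-to-$p$ Hecke operators and by shrinking $\mathrm{K}^p$. We may therefore regard mod $p$ points as points of $\varprojlim_{\mathrm{K}^p}\sS$. We use the following results.
\begin{enumerate}
\item[(i)] For each $x$ there is a map $i_x$ from $X_\upsilon(b)$ to the set of $\Fpbar$-points, such that $\pdiv_{i_x(h)}$ has Dieudonn\'e module $h\D(\pdiv_x)$. The \emph{isogeny class} of $x$ consists of the $G(\A_f^p)$-translates of the points $i_x(h)$. These classes partition the set of $\Fpbar$-points \cite[\S1.4]{Ki2}.
\item[(ii)] Every isogeny class contains a point with a CM lift \cite[Theorem 2.2.3]{Ki2}.
\item[(iii)] Each connected component of $X_\upsilon(b)$ contains an $h$ such that $i_x(h)$ is the reduction of a $p$-Hecke translate of a lift of $x$ (\cite[Proposition 1.2.23 and \S1.4]{Ki2}; see also \cite{GLX}).
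\item[(iv)] An isogeny class of $p$-divisible groups over $\Fpbar$ contains only finitely many isomorphism classes which lift to a CM $p$-divisible group over some $\Ok_K$ \cite[Theorem 3.4]{KLSS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{strata}]
Part (1) follows from (ii) and Theorem \ref{main}(4). For (2), we must show that every point of the isogeny class has a CM lift if and only if $\dim X_\upsilon(b)=0$.

Suppose that the dimension is $0$. By (ii) we may assume that $x$ has a CM lift $y$. It suffices to treat the points $x'=i_x(h)$. The connected components of $X_\upsilon(b)$ are points. So by (iii), $x'$ is the reduction of a translate of some lift of $x$ by an element $\gamma\in G(\Q_p)$. Multiplying $\gamma$ by a power of $p$ changes $x'$ by a prime-to-$p$ Hecke operator, so we may assume $\gamma\Lambda\supset\Lambda$. We obtain $\zeta\in\sT_\gamma(\Fpbar)$ with $\pi_1(\zeta)=x$ and $\pi_2(\zeta)=x'$. By Lemmas \ref{finite} and \ref{degree}, the CM lift $y$ has a preimage under $\pi_1$ which reduces to $\zeta$. Its image under $\pi_2$ is a CM lift of $x'$.

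Suppose that the dimension is positive, and put $\D=\D(\pdiv_x)$. For some $j$, infinitely many of the lattices $h\D$ lie between $p^j\D$ and $p^{-j}\D$. Only finitely many of them are isomorphic to a given Dieudonn\'e module $\D_0$. Indeed, such a lattice has the form $\varphi(\D_0)+p^j\D$, with $\varphi$ in the finitely generated $\Z_p$-module $\Hom(\D_0,p^{-j}\D)$, and it depends only on $\varphi$ modulo $p^{2j}$. By (i), infinitely many isomorphism classes of $p$-divisible groups therefore occur in the isogeny class of $x$. A CM lift of a point gives a CM lift of its $p$-divisible group. By (iv), some point of the class has no CM lift.
\end{proof}

\begin{remark}\label{level}
Theorem \ref{main}(4) does not extend to all parahoric levels. Let $F$ be a real quadratic field in which $p=\mathfrak{p}_1\mathfrak{p}_2$ splits. Let $\Delta$ be a totally indefinite quaternion algebra over $F$, ramified at $\mathfrak{p}_1$ and split at $\mathfrak{p}_2$. Consider the moduli space of polarized abelian fourfolds with a special action of a maximal order of $\Delta$. Its formal neighbourhoods are products. The first factor deforms a special formal module in the sense of Drinfeld, and the second deforms a $p$-divisible group $\pdiv_2$ of height $2$ and dimension $1$.

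Let $x$ be the reduction of a special point attached to a CM extension $F'/F$ in which $\mathfrak{p}_2$ splits. Then $\pdiv_2$ is ordinary. Since $\End^0_\Delta(\cA_x)\otimes_FF_{\mathfrak{p}_2}$ embeds in $\End^0(\pdiv_2)=\Q_p\times\Q_p$, we have $\End^0_\Delta(\cA_x)=F'$. So $F'$ acts on every CM lift of $x$. By Drinfeld's theorem \cite{Dr}, the first coordinate of such a lift is one of the two fixed points of $(F'_{\mathfrak{p}_1})^\times$ in the $p$-adic upper half plane. Thus $x$ has CM lifts, but they are not dense.
\end{remark}

\end{document}
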